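\documentclass[a4paper,12pt,abstract=true]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ep}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\tail}{\operatorname{tail}}
\allowdisplaybreaks

\begin{document}

\title{Weak convergence and bootstrap of the regression quantile process on the whole unit interval}
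\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Functional limit theorems for regression quantiles keep the quantile level away from $0$ and $1$ and assume smooth conditional densities. We remove both restrictions and determine exactly when the regression quantile process converges in distribution in $L^p(0,1)$, $1\le p<\infty$. Suppose that the covariates have finite second moments and that, at almost every level, the conditional density is bounded in the covariates. Then convergence holds if and only if the coefficient curve $\beta$ is locally absolutely continuous and $\int_0^1(\tau(1-\tau))^{p/2}|\beta'(\tau)|^p\,d\tau<\infty$. The same condition makes the pairs bootstrap consistent in probability and, for bounded covariates, makes a smoothed bootstrap consistent almost surely. The proofs rest on showing that the regression quantile functional is uniformly quasi-Hadamard differentiable in the sense of Beutner and Z\"ahle. As examples we treat sample quantiles, the conditional Average Value at Risk, and counterfactual quantile functions, all without trimming.
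\end{abstract}

\section{Introduction}

The regression quantiles of Koenker and Bassett \cite{KB} estimate the coefficient curve of a linear model for all conditional quantiles. Inference on the curve as a whole rests on a functional central limit theorem, and the available theorems exclude the extreme levels. They hold on compact subintervals of $(0,1)$ under continuity, positivity and boundedness conditions on the conditional densities; see \cite{KP,GJ,ACF,CFM} and, for growing dimension, \cite{BCCF,CVC}. For i.i.d.\ errors with regular tails, \cite{GJKP} allows the subinterval to expand with the sample size. The restriction matters in applications. The conditional expected shortfall \cite{PT} and counterfactual distributions \cite{MM,CFM} integrate the curve up to the endpoints, so trimming changes the estimand. But near the endpoints regression quantiles are not even approximately Gaussian \cite{Che}. It has remained open, as far as we know, when the untrimmed process converges. In this article we answer this question for every $L^p$-norm with $p<\infty$.

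To state the answer, let $(X_i,Y_i)$ be i.i.d.\ copies of a pair $(X,Y)$ in $\R^d\times\R$ whose conditional $\tau$-quantile is $X^\top\beta(\tau)$ for every $\tau\in(0,1)$. In law this means
\begin{equation}\label{model}
 Y=X^\top\beta(U),\qquad U\text{ uniform on $(0,1)$ and independent of }X,
\end{equation}
where $x^\top\beta(\cdot)$ is nondecreasing for all $x$ in the support of $X$. The regression quantile $\widehat\beta_n(\tau)$ minimizes $\sum_{i\le n}\rho_\tau(Y_i-X_i^\top b)$ over $b\in\R^d$, where $\rho_\tau(r)=\tau r+(-r)_+$. Write $\bar\tau:=\min\{\tau,1-\tau\}$. Under finite second moments of $X$ and a mild nondegeneracy assumption (A), we show that $\sqrt n(\widehat\beta_n-\beta)$ converges in distribution in $L^p:=L^p((0,1);\R^d)$ if and only if
\begin{equation}\label{Cp}
 \beta\text{ is locally absolutely continuous and }\int_0^1\bar\tau^{\,p/2}\,|\beta'(\tau)|^p\,d\tau<\infty. \tag{$C_p$}
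\end{equation}
The conditional densities need not be continuous, and they need not be bounded above or below uniformly in $\tau$. No bootstrap result below requires more of $\beta$ than (A) and \eqref{Cp}.

The closest earlier work concerns $X\equiv1$, where $\widehat\beta_n$ is the sample quantile function. For $p=1$, Beare and Kaji \cite{BK}, building on \cite{Kaji}, found the necessary and sufficient condition and justified the bootstrap. Bobkov and Ledoux \cite{BL} showed that the integral in \eqref{Cp} governs the rate $n^{-p/2}$ for the expected $p$-th power of the Wasserstein distance. Limit laws for $p=2$ under regularity conditions are in \cite{Mason,BGU}. Even for $X\equiv1$, a bootstrap theorem in $L^2(0,1)$ was recently noted to be missing \cite[Section 6.2]{LT}. These works use that sample quantiles are monotone and depend linearly on $\beta$. Regression quantiles have neither property.

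Our method is the uniform quasi-Hadamard differentiability of Beutner and Z\"ahle \cite{BZ}. Its two ingredients are that only the increments of the argument are normed, by a norm that may be tailored to the problem, and that the base point may move. We use the first to choose a norm that matches \eqref{Cp} exactly. We use the second to obtain convergence along drifting models, and from it almost sure bootstrap consistency. The main new step is the deterministic Lemma \ref{lem:loc}, which bounds a regression quantile at every level, however extreme. The analysis at a fixed level follows the convexity method of \cite{Pollard,Knight}. We consider only correctly specified models and independent observations, and we do not prove that the pairs bootstrap is consistent almost surely.

Section \ref{sec:diff} proves the differentiability theorem. Section \ref{sec:app} derives the limit theorem, its converse and the bootstrap results. Section \ref{sec:ex} contains three examples. The Appendix supplies the passage from deterministic to random increments and the empirical process bounds.

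\section{Differentiability of the regression quantile functional}\label{sec:diff}

Fix $p\in[1,\infty)$, and let $\lambda$ be Lebesgue measure on $(0,1)$. We write $\nu(f)$ for $\int f\,d\nu$. A \emph{model} is a pair $(\beta,Q)$ with the following properties: $Q$ is a probability measure on $\R^d$ with finite second moments, $\Sigma:=Q(xx^\top)$ is nonsingular, and $x^\top\beta(\cdot)$ is nondecreasing on $(0,1)$ for all $x\in\supp Q$. Put
\[
 c(Q):=\min_{|v|=1}Q(|x^\top v|)>0,\qquad K(Q):=Q(|x_1|+\dots+|x_d|),
\]
and let $m$ be the Stieltjes measure of the nondecreasing function $Q(x)^\top\beta(\cdot)$. For $s<t$,
\begin{equation}\label{incr}
 c(Q)\,|\beta(t)-\beta(s)|\le Q(x)^\top(\beta(t)-\beta(s))\le m([s,t]).
\end{equation}
So $\beta$ has locally bounded variation, and $\beta'$ exists a.e. If $\beta$ is locally absolutely continuous, $m$ has a density bounded by $K(Q)|\beta'|$.

Throughout, $(\beta,Q)$ is a fixed model that satisfies
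\begin{itemize}
\item[(A)] $\gamma(\tau):=\inf_{x\in\supp Q}x^\top\beta'(\tau)>0$ for a.e.\ $\tau$ with $\beta'(\tau)\ne0$.
\end{itemize}
Since $1/(x^\top\beta'(\tau))$ is the conditional density at the $\tau$-quantile, (A) asks that this density be bounded in $x$, with a bound that may depend on $\tau$ in any way. Define
\[
 \Lambda(\tau):=\Big(\int\frac{xx^\top}{x^\top\beta'(\tau)}\,dQ\Big)^{-1}\ \text{ if }\beta'(\tau)\neq0,\qquad \Lambda(\tau):=0\ \text{ otherwise}.
\]
For a.e.\ $\tau$ we have
\begin{equation}\label{Lambda}
 \Lambda(\tau)Q(x)=\beta'(\tau),\qquad K(Q)^{-1}|\beta'(\tau)|\le\|\Lambda(\tau)\|\le K(Q)c(Q)^{-2}|\beta'(\tau)|.
\end{equation}
The identity is immediate and gives the lower bound. The upper bound follows from the Cauchy--Schwarz inequality $Q(|x^\top v|)^2\le v^\top\Lambda^{-1}v\cdot Q(x^\top\beta')$.

Let $\nu$ be a probability measure on $\supp Q\times(0,1)$, with generic point $(x,u)$ and $\nu(|x|)<\infty$. Let $H(\beta,\nu)(\tau)$ be any minimizer, measurable in $\tau$, of
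\[
 b\longmapsto\nu\big(\rho_\tau(x^\top\beta(u)-x^\top b)-\rho_\tau(x^\top\beta(u))\big).
\]
We call $\nu$ \emph{admissible} for $(\beta,Q)$ if it is as described and minimizers exist. For the empirical measure of the $(X_i,U_i)$ we get $\widehat\beta_n$. For $\nu=Q\otimes\lambda$ we get $\beta$ a.e., by Lemma \ref{lem:loc} below.

We now define the norm for the increments. Let $g_v(x):=(x^\top v)_+$. Let $\cF$ consist of the functions
\[
 g_v(x)\one_I(u),\qquad \one_{\{x\le z\}}\one_I(u),\qquad |x|\one_{\{|x|>R,\ |u-\tau|\le r|x|\}},
\]
where $|v|\le1$, $I\subseteq(0,1)$ is an interval, $z\in(-\infty,\infty]^d$, $R,r\ge0$ and $\tau\in(0,1)$. For a signed measure $\eta$ and $t>0$ set $\|\eta\|_\cF:=\sup_{f\in\cF}|\eta(f)|$ and
\begin{align*}
 N_\eta(t)&:=\sup\big\{|\eta(g_v\one_I)|:\,|v|\le1,\ I\subseteq(0,t]\text{ or }I\subseteq[1-t,1)\big\}+(t\wedge1)\sup_{|v|\le1}|\eta(g_v)|,\\
 W_\eta(\tau)&:=\eta\big(x(\one_{\{u\le\tau\}}-\tau)\big).
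\end{align*}
The function $N_\eta$ is nondecreasing and constant on $[1,\infty)$. Also $N_\eta\le2\|\eta\|_\cF$ and $|W_\eta(\tau)|\le2dN_\eta(\bar\tau)$.

Fix a function $\psi\ge|\beta'|$ with $\int_0^1\bar s^{\,p/2}\psi(s)^p\,ds<\infty$. Let $L\ge1$ be the constant of Lemma \ref{lem:loc} for $c_0=c(Q)/2$ and $K_0=2K(Q)$. Define
\[
 f_\eta(s):=N_\eta(L\bar s)\psi(s),\qquad \|\eta\|_\bE:=\|\eta\|_\cF+\|f_\eta\|_p,\qquad \tail_k(\eta):=\|f_\eta\one_{\{\bar s<1/k\}}\|_p .
\]
Let $\cF_k$ be the set of $f\in\cF$ that vanish outside a strip $\{|u-\tau|\le(1+|x|)/k\}$ for some $\tau$, and put $\osc_k(\eta):=\sup_{f\in\cF_k}|\eta(f)|$. Let $\bE$ be the $\|\cdot\|_\bE$-closure, within the bounded functions on $\cF$, of the signed measures of finite norm. Let $\bE_0:=\{\eta\in\bE:\osc_k(\eta)\to0\}$.

\begin{definition}\label{def}
(i) A sequence $(\eta_n)$ is \emph{tame} if $\sup_n\|\eta_n\|_\cF<\infty$ and $\lim_k\limsup_n\osc_k(\eta_n)=0$. It is \emph{$\psi$-tame} if in addition $\lim_k\limsup_n\tail_k(\eta_n)=0$.

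(ii) $\cS_\psi$ is the set of all sequences of models $(\beta_n,Q_n)$ such that:
\begin{itemize}
\item[S1.] $Q_n\to Q$ weakly and $Q_n(|x|^2)\to Q(|x|^2)$.
\item[S2.] Each $\beta_n$ is locally absolutely continuous, $|\beta_n'|\le\psi$, and $\beta_n'\to\beta'$ a.e.
\item[S3.] $\liminf_n\gamma_n(\tau)>0$ for a.e.\ $\tau$ with $\beta'(\tau)\ne0$, where $\gamma_n(\tau):=\inf_{x\in\supp Q_n}x^\top\beta_n'(\tau)$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:diff}
Let $\beta$ satisfy \eqref{Cp}, let $((\beta_n,Q_n))\in\cS_\psi$, and let $0<\ep_n\to0$. Let $(\eta_n)$ be a $\psi$-tame sequence such that $\nu_n:=Q_n\otimes\lambda+\ep_n\eta_n$ is admissible for $(\beta_n,Q_n)$. Then
\begin{equation}\label{diff}
 \Big\|\frac{H(\beta_n,\nu_n)-\beta_n}{\ep_n}-\dot H(\eta_n)\Big\|_p\longrightarrow0,\qquad\text{where }\dot H(\eta):=-\Lambda W_\eta .
\end{equation}
\end{theorem}

\begin{remark}
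By \eqref{Lambda}, $\dot H$ extends to a continuous linear map $\bE\to L^p$. Every sequence that converges in $\bE$ to some $\eta\in\bE_0$ is $\psi$-tame, and then the difference quotients in \eqref{diff} converge to $\dot H(\eta)$. This is the defining limit relation \cite[Definition 2.1]{BZ} for uniform quasi-Hadamard differentiability of $H$ w.r.t.\ $\cS_\psi$, tangentially to $\bE_0\langle\bE\rangle$, with trace $L^p$.
\end{remark}

\begin{remark}
A weighted supremum norm would not reach \eqref{Cp}. By the law of the iterated logarithm, the Brownian bridge is not bounded by a multiple of $\bar\tau^{1/2}$.
\end{remark}

The proof uses two lemmas. The first needs neither (A) nor \eqref{Cp}.

\begin{lemma}\label{lem:loc}
Given $d$ and $c_0,K_0>0$, there are constants $c_*>0$ and $L\ge1$ with the following property. Let $(\beta,Q)$ be any model with $c(Q)\ge c_0$ and $K(Q)\le K_0$, let $\nu$ be admissible, and put $N:=N_{\nu-Q\otimes\lambda}$. If $N(1)\le c_*$, then for every $\tau\in(0,1)$
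\[
 |H(\beta,\nu)(\tau)-\beta(\tau)|\le L\,m\big(\{s\in(0,1):|s-\tau|\le L\,N(L\bar s)\}\big).
\]
\end{lemma}

\begin{proof}
The reflection $(u,\tau,b,\beta(\cdot))\mapsto(1-u,1-\tau,-b,-\beta(1-\cdot))$ leaves the problem and $N$ unchanged, so let $\tau\le1/2$. Constants $C$ depend only on $d,c_0,K_0$. For $0<a\le a'<1$ put
\[
 \delta:=H(\beta,\nu)(\tau)-\beta(a),\quad z:=x^\top\delta,\quad r:=x^\top(\beta(u)-\beta(a)),\quad M:=|\beta(a')-\beta(a)|.
\]
We have $\rho_\tau(r-z)-\rho_\tau(r)=-\tau z+(z-r)_+-(-r)_+$. By monotonicity, the last two terms together are at least $z$ if $u\le a$, at least $z_+-M|x|$ if $a<u\le a'$, and at least $0$ if $u>a'$. The $\nu$-integral of the left side is nonpositive, by minimality. Hence
\begin{equation}\label{basic}
 \nu\big(z(\one_{\{u\le a\}}-\tau)\big)+\nu\big(z_+\one_{\{a<u\le a'\}}\big)\le M\,\nu\big(|x|\one_{\{a<u\le a'\}}\big).
\end{equation}
We will use that $z=|\delta|(g_v-g_{-v})$ for a unit vector $v$. Likewise $|x|\le\sum_j(g_{e_j}+g_{-e_j})$, so $\nu(|x|\one_I)\le K_0\lambda(I)+2dN(t)$ for intervals $I\subseteq(0,t]$.

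It suffices to find $a\le\tau\le a'$ such that $|\delta|\le CM$ and $|s-\tau|\le CN(C\bar s)$ for all $s\in[a,a']$. Indeed, \eqref{incr} bounds both $M$ and $|\beta(\tau)-\beta(a)|$ by $m([a,a'])/c_0$.

\emph{Case 1: $N(2\tau)\le c_0\tau/12$.} Take $a=\tau-h$ and $a'=\tau+h$ with $h>0$ and $6N(2\tau)/c_0\le h\le\tau/2$. With $Q\otimes\lambda$ in place of $\nu$, the left side of \eqref{basic} equals $hQ(|z|)\ge c_0h|\delta|$. Therefore
\[
 \big(c_0h-3N(2\tau)\big)|\delta|\le M\big(2K_0h+2dN(2\tau)\big),
\]
and so $|\delta|\le CM$. If $N(2\tau)>0$, choose $h=6N(2\tau)/c_0$. Every $s\in[a,a']$ has $\bar s\ge\tau/2$, so $|s-\tau|\le CN(4\bar s)$. If $N(2\tau)=0$, let $h\downarrow0$ to obtain the bound $Cm(\{\tau\})$, which also suffices.

\emph{Case 2: $N(2\tau)>c_0\tau/12$.} Fix $\kappa\in(0,1/2]$ with $\kappa(K_0+2d)\le c_0/4$ and $\kappa(1+K_0+c_0)\le c_0/16$. With $k$ ranging over $0,1,2,\dots$, define:
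\begin{itemize}
\item $a$ is the largest number of the form $2^{-k}\kappa\tau$ with $N(a)\le\kappa\tau$;
\item $a'$ is the smallest number of the form $2^k\tau/\kappa$ with $N(a')\le\kappa a'$.
\end{itemize}
The number $a$ exists because $N(0+)=0$. We have $\tau<12N(1)/c_0$ and $a'\le\max\{\tau,2N(1)\}/\kappa$. So we can choose $c_*\le c_0/8$ small enough to ensure $a'\le1/2$.

By the choice of $a$, $\nu(|x|\one_{\{u\le a\}})\le c_0\tau/4$. Inequality \eqref{basic} with $a'$ replaced by $a$ then gives $\nu(z)\ge-c_0|\delta|/4$. Hence $Q(z)\ge-c_0|\delta|/2$, and
\[
 Q(z_+)=\tfrac12\big(Q(|z|)+Q(z)\big)\ge c_0|\delta|/4 .
\]
Since $a\le a'/2$, the second term in \eqref{basic} is at least $(c_0/8-\kappa)a'|\delta|$. The first has modulus at most $(K_0+c_0)\tau|\delta|\le\kappa(K_0+c_0)a'|\delta|$. The right side is at most $(K_0+2d)a'M$. Thus $|\delta|\le CM$.

Finally let $s\in[a,a']$, so that $\bar s=s$. There are three possibilities.
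\begin{itemize}
\item If $s>\tau/\kappa$, minimality of $a'$ gives $N(s)\ge\kappa s/2\ge\kappa|s-\tau|/2$.
\item If $\kappa\tau\le s\le\tau/\kappa$, then $N(2s/\kappa)\ge N(2\tau)>c_0\kappa|s-\tau|/12$.
\item If $s<\kappa\tau$, maximality of $a$ gives $N(2s)\ge N(2a)>\kappa\tau\ge\kappa|s-\tau|$.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{lem:point}
Let $((\beta_n,Q_n))$ either belong to $\cS_\psi$ or be the constant sequence $(\beta,Q)$. In the second case \eqref{Cp} is not assumed. Then there is a set $T\subseteq(0,1)$ with $\lambda(T)=1$ such that for every $\tau\in T$, every $0<\ep_n\to0$ and every tame $(\eta_n)$ with $\nu_n:=Q_n\otimes\lambda+\ep_n\eta_n$ admissible,
\[
 \ep_n^{-1}\big(H(\beta_n,\nu_n)(\tau)-\beta_n(\tau)\big)+\Lambda(\tau)W_{\eta_n}(\tau)\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
\emph{Step 1.} We claim that a.e.\ $\tau$ has the following two properties, whatever $(\ep_n)$ is.
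\begin{itemize}
\item[(i)] $\ep_n^{-1}(\beta_n(\tau+\ep_nw)-\beta_n(\tau))\to w\beta'(\tau)$ locally uniformly in $w\in\R$.
\item[(ii)] If $\beta'(\tau)\ne0$, there is $c>0$ such that $|x^\top(\beta_n(u)-\beta_n(\tau))|\ge c|u-\tau|$ for all $u\in(0,1)$, all $x\in\supp Q_n$ and all large $n$.
\end{itemize}
For the constant sequence, (i) is differentiability. Otherwise, the locally integrable functions $\psi_k:=\sup_{n\ge k}|\beta_n'-\beta'|$ decrease to $0$ a.e. Then (i) holds at every common Lebesgue point of $\beta'$ and all $\psi_k$ at which $\psi_k(\tau)\to0$.

For (ii) put $\chi_k:=1\wedge\inf_{n\ge k}\gamma_n\ge0$. By S3 or (A), a.e.\ $\tau$ with $\beta'(\tau)\ne0$ is a Lebesgue point of some $\chi_k$ with $\chi_k(\tau)>0$. For $n\ge k$, monotonicity gives $|x^\top(\beta_n(u)-\beta_n(\tau))|\ge|\int_\tau^u\chi_k|$. This proves (ii).

Let $T$ be the set of points of differentiability of $\beta$ with properties (i) and (ii) at which the conclusion of (A) holds. Fix $\tau\in T$.

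\emph{Step 2.} By S1, $c(Q_n)\to c(Q)$ and $K(Q_n)\to K(Q)$. So Lemma \ref{lem:loc} applies for large $n$ and yields
\[
 |H(\beta_n,\nu_n)(\tau)-\beta_n(\tau)|\le L\,m_n([\tau-C\ep_n,\tau+C\ep_n]),
\]
where $m_n$ belongs to $(\beta_n,Q_n)$. If $\beta'(\tau)=0$, this is $o(\ep_n)$ by (i), and we are done.

\emph{Step 3.} Let $\beta'(\tau)\ne0$. Use the coordinate $w=(u-\tau)/\ep_n$, and let $\sigma_n$ be the image of $\nu_n/\ep_n$ under $(x,u)\mapsto(x,w)$. Put $r_n:=x^\top(\beta_n(u)-\beta_n(\tau))$. Let $\operatorname{sgn}w$ be $1$ for $w>0$ and $-1$ otherwise. The vector $\ep_n^{-1}(H(\beta_n,\nu_n)(\tau)-\beta_n(\tau))$ minimizes the convex function
\begin{equation}\label{knight}
 Z_n(v):=\ep_n^{-2}\nu_n\big(\rho_\tau(r_n-\ep_nx^\top v)-\rho_\tau(r_n)\big)=v^\top W_{\eta_n}(\tau)+\sigma_n(k_n),
\end{equation}
where $k_n:=\big(\operatorname{sgn}(w)(x^\top v-r_n/\ep_n)\big)_+$. Fix $v$. By (i), $k_n$ converges locally uniformly to
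\[
 k_\infty:=\big(\operatorname{sgn}(w)(x^\top v-w\,x^\top\beta'(\tau))\big)_+,
\]
which is continuous off $\{w=0\}$. By (ii), $k_n\le|v||x|\one_{\{|w|\le|v||x|/c\}}$ holds $\sigma_n$-a.e.

Tameness gives
\[
 \sigma_n(\{x\le z\}\times(w_1,w_2])=(w_2-w_1)\,Q_n(x\le z)+o(1)
\]
for all $z$ and $w_1<w_2$. So $\sigma_n$ converges weakly to $Q\otimes dw$ on every set $\R^d\times(w_1,w_2]$. It follows that $\sigma_n(k_n\one_{\{|x|\le R\}})\to\iint k_\infty\one_{\{|x|\le R\}}\,dw\,dQ$ whenever $Q(|x|=R)=0$. Tameness, applied to the third family in $\cF$, also gives
\[
 \sigma_n(k_n\one_{\{|x|>R\}})\le\frac{2|v|^2}{c}\,Q_n\big(|x|^2\one_{\{|x|>R\}}\big)+o(1).
\]
By S1 the first term on the right is small for large $R$, uniformly in $n$. Hence
\[
 \sigma_n(k_n)\longrightarrow\iint k_\infty\,dw\,dQ=\int\frac{(x^\top v)^2}{2x^\top\beta'(\tau)}\,dQ=\tfrac12v^\top\Lambda(\tau)^{-1}v .
\]
The vectors $W_{\eta_n}(\tau)$ are bounded. Along any subsequence on which they converge to some $W$, the convex functions $Z_n$ converge pointwise, hence locally uniformly, to a strictly convex quadratic. Their minimizers therefore converge to its minimizer $-\Lambda(\tau)W$.
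\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diff}]
For measurable $R:(0,1)\to[0,\infty)$ define
\[
 T_Rf(\tau):=\int_{\{R>0\}}\one_{\{|s-\tau|\le R(s)\}}\,\frac{f(s)}{R(s)}\,ds .
\]
For $f,g\ge0$, Fubini's theorem gives $\int gT_Rf\le2\int f\,\mathcal Mg$, where $\mathcal M$ is the Hardy--Littlewood maximal operator. Since $\mathcal M$ is bounded on $L^{q'}$ for $1<q'\le\infty$, the operator $T_R$ is bounded on $L^q$ for $1\le q<\infty$, uniformly in $R$.

Take $R_n(s):=L\ep_nN_{\eta_n}(L\bar s)$ and $f_n:=f_{\eta_n}$. For large $n$ the density of $m_n$ is at most $K_0\psi$, so Lemma \ref{lem:loc} gives
\begin{equation}\label{lip}
 \ep_n^{-1}|H(\beta_n,\nu_n)-\beta_n|\le K_0L^2\,T_{R_n}f_n .
\end{equation}
Moreover $|\dot H(\eta_n)|\le Cf_n$ by \eqref{Lambda}. Let $D_n$ be the modulus of the function inside the norm in \eqref{diff}. Splitting $f_n=(f_n\wedge A)+(f_n-A)_+$ for a constant $A$, we find
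\[
 D_n\le a_n+b_n,\qquad \|a_n\|_{2p}\le CA,\qquad\|b_n\|_p\le C\|(f_n-A)_+\|_p .
\]
By Lemma \ref{lem:point}, $D_n\to0$ a.e. As $D_n\wedge a_n$ is bounded in $L^{2p}$, it tends to $0$ in $L^p$. Thus $\limsup_n\|D_n\|_p\le C\limsup_n\|(f_n-A)_+\|_p$.

On $\{\bar s\ge1/k\}$ the $f_n$ are dominated by a fixed multiple of $\psi$, which is $p$-integrable there. Letting $A\to\infty$, we get $\limsup_n\|D_n\|_p\le C\limsup_n\tail_k(\eta_n)$ for every $k$. The right side tends to $0$ as $k\to\infty$.
\end{proof}

\section{Application to the regression quantile process and its bootstrap}\label{sec:app}

Let $(X_i,Y_i)$ be i.i.d.\ from \eqref{model}, with $X\sim Q$ and with (A) in force. Let $\pr_n$ be the empirical measure of the $(X_i,U_i)$, and put $\G_n:=\sqrt n(\pr_n-Q\otimes\lambda)$. We use any versions of the regression quantiles that are jointly measurable in $\tau$ and the data. Convergence in distribution in $L^p$, written $\rightsquigarrow$, includes the requirement that the paths lie in $L^p$ with probability tending to one.

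Let $B$ be the continuous centered Gaussian process with $\ex[B(s)B(t)^\top]=(s\wedge t-st)\Sigma$, and set $G(\tau):=\Lambda(\tau)B(\tau)$.

\begin{theorem}\label{thm:main}
The sequence $\sqrt n(\widehat\beta_n-\beta)$ converges in distribution in $L^p$ if and only if \eqref{Cp} holds. In that case
\[
 \big\|\sqrt n(\widehat\beta_n-\beta)+\Lambda W_{\G_n}\big\|_p\to0\ \text{ in probability},\qquad\sqrt n(\widehat\beta_n-\beta)\rightsquigarrow G .
\]
\end{theorem}

Let $\widehat\beta_n^*$ be the regression quantile curve of $n$ pairs drawn with replacement from the sample; for a fixed level see \cite{Hahn}. Write $\ex^*$ for expectation given the sample. Let $\mathrm{BL}_1$ be the set of $1$-Lipschitz functions $L^p\to[-1,1]$.

\begin{theorem}\label{thm:pairs}
If \eqref{Cp} holds, then
\[
 \sup_{\varphi\in\mathrm{BL}_1}\big|\ex^*\varphi\big(\sqrt n(\widehat\beta_n^*-\widehat\beta_n)\big)-\ex\varphi(G)\big|\longrightarrow0\quad\text{in probability}.
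\]
\end{theorem}

The next theorem uses the moving base points. It imposes no rate on the convergence of the models, so they need not be contiguous to $(\beta,Q)$.

\begin{theorem}\label{thm:unif}
Assume \eqref{Cp}. Let $(\beta_n,Q_n)$ be models satisfying S1 and S3, with $\beta_n$ locally absolutely continuous and
\begin{equation}\label{sob}
 \int_0^1\bar\tau^{\,p/2}|\beta_n'-\beta'|^p\,d\tau\longrightarrow0 .
\end{equation}
If $\widehat\beta_n$ is computed from $n$ i.i.d.\ observations of the model $(\beta_n,Q_n)$, then $\sqrt n(\widehat\beta_n-\beta_n)\rightsquigarrow G$.
\end{theorem}

\begin{example}\label{ex:smooth}
Smoothed bootstraps for regression quantiles at a fixed level go back at least to \cite{DHY}. Here is one for the whole curve. Choose integers $k_n\to\infty$ with $k_n\sqrt{(\log n)/n}\to0$. Put $h:=1/k_n$, $I_j:=(jh,(j+1)h]$, and
\[
 D_j:=h^{-2}\Big(\int_{I_{j+1}}\widehat\beta_n-\int_{I_j}\widehat\beta_n\Big)\ \text{ for }6\le j\le k_n-7,\qquad D_j:=0\ \text{ otherwise}.
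\]
On $I_j$ let $\widetilde\beta_n'$ be the Euclidean projection of $D_j$ onto the cone $\{b:X_i^\top b\ge0\text{ for }i\le n\}$. Set $\widetilde\beta_n(\tau):=\widehat\beta_n(1/2)+\int_{1/2}^\tau\widetilde\beta_n'$.

Now draw $X_1^*,\dots,X_n^*$ from the empirical distribution $\widehat Q_n$ of the covariates, and independently draw uniform variables $U_i^*$. Let $\widetilde\beta_n^*$ be the regression quantile curve of the pairs $(X_i^*,X_i^{*\top}\widetilde\beta_n(U_i^*))$.
\end{example}

\begin{corollary}\label{cor:as}
Assume \eqref{Cp}, and let $X$ be bounded. Then, for almost every sequence of observations, $\sqrt n(\widetilde\beta_n^*-\widetilde\beta_n)\rightsquigarrow G$ conditionally on the observations.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm:unif} and of sufficiency in Theorem \ref{thm:main}]
It is enough to prove the claim along a further subsequence of any given subsequence. By \eqref{sob} we may therefore assume that $\psi:=|\beta'|+\sum_n|\beta_n'-\beta'|$ satisfies $\int\bar s^{\,p/2}\psi^p<\infty$. Then $((\beta_n,Q_n))\in\cS_\psi$.

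Let $\G_n$ be the empirical process of the $(X_i,U_i)$, centered at $Q_n\otimes\lambda$. By Lemma \ref{lem:emp} it is $\psi$-tame in probability. Theorem \ref{thm:diff} with $\ep_n=n^{-1/2}$ and Lemma \ref{lem:transfer} give
\[
 \|\sqrt n(\widehat\beta_n-\beta_n)+\Lambda W_{\G_n}\|_p\to0\quad\text{in probability}.
\]
By Lemma \ref{lem:emp}, $W_{\G_n}$ converges in distribution to $B$ in the supremum norm. For each $k$, the map $W\mapsto\Lambda W\one_{\{\bar s\ge1/k\}}$ is continuous from that norm into $L^p$. The omitted parts satisfy
\[
 \|\Lambda W_{\G_n}\one_{\{\bar s<1/k\}}\|_p\le C\tail_k(\G_n),\qquad
 \ex\|G\one_{\{\bar s<1/k\}}\|_p^p\le C\int_{\{\bar s<1/k\}}\bar s^{\,p/2}\psi^p .
\]
Both are negligible as $k\to\infty$. Hence $\Lambda W_{\G_n}\rightsquigarrow G$, and $-G$ has the same law as $G$. The constant sequence of models gives sufficiency in Theorem \ref{thm:main}.
\end{proof}

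\begin{proof}[Proof of necessity in Theorem \ref{thm:main}]
Suppose that $\xi_n:=\sqrt n(\widehat\beta_n-\beta)\rightsquigarrow\xi$ in $L^p$. By Lemmas \ref{lem:point}, \ref{lem:transfer} and \ref{lem:emp},
\begin{equation}\label{pw}
 \xi_n(\tau)+\Lambda(\tau)W_{\G_n}(\tau)\to0\quad\text{in probability, for every }\tau\in T.
\end{equation}
By Fubini's theorem and the weak convergence of $W_{\G_n}$, the sequence $\xi_n$ converges in distribution to $G$ for the topology of convergence in $\lambda$-measure. So $\xi$ has the law of $G$. In particular $G\in L^p$ a.s.

\emph{Step 1: the integral is finite.} Choose $A$ with $\pr(\|G\|_p^p\le A)\ge1/2$. By \eqref{Lambda} and normality there is $\delta>0$ with $\pr(|G(\tau)|\ge\delta\bar\tau^{1/2}|\beta'(\tau)|)\ge3/4$ for a.e.\ $\tau$. Then
\[
 A\ge\ex\big[\|G\|_p^p\one_{\{\|G\|_p^p\le A\}}\big]\ge\frac{\delta^p}{4}\int_0^1\bar\tau^{\,p/2}|\beta'|^p\,d\tau .
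\]

\emph{Step 2: there is no singular part.} Fix $s<t$ in $T$, and let $\bar X,\bar Y$ be the sample means. We compute the limit law of $\bar X^\top\int_s^t\xi_n$ in two ways. First, by $L^p$-convergence and \eqref{Lambda}, it is the law of $\int_s^t\beta'(\tau)^\top B(\tau)\,d\tau$. This law is centered normal with variance
\begin{equation}\label{var1}
 \int\!\!\int_s^t\!\!\int_s^t(\tau\wedge\sigma-\tau\sigma)\,x^\top\beta'(\tau)\,x^\top\beta'(\sigma)\,d\tau\,d\sigma\,dQ(x).
\end{equation}

Second, the function $R_n(\tau):=\min_bn^{-1}\sum_i\rho_\tau(Y_i-X_i^\top b)$ is a minimum of affine functions of $\tau$. It is concave with supergradient $\bar Y-\bar X^\top\widehat\beta_n(\tau)$, so
\[
 R_n(t)-R_n(s)=(t-s)\bar Y-\bar X^\top\int_s^t\widehat\beta_n .
\]
For $\tau\in\{s,t\}$, the identity \eqref{knight}, in which $k_n\ge0$, and \eqref{pw} show that
\[
 0\le\frac1n\sum_i\rho_\tau(Y_i-X_i^\top\beta(\tau))-R_n(\tau)\le\frac{|\xi_n(\tau)|\,|W_{\G_n}(\tau)|}{n}=O_\pr(1/n).
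\]
Let $q_x:=x^\top\beta$. If $u$ is a continuity point of $\beta$ and $y=q_x(u)$, integration by parts gives
\[
 \rho_t(y-q_x(t))-\rho_s(y-q_x(s))=(t-s)y-\int_s^tq_x\,d\tau+\int_s^t(\one_{\{u\le\tau\}}-\tau)\,dq_x(\tau).
\]
Combining the last three displays, we obtain
\[
 \bar X^\top\int_s^t\xi_n=-\frac1{\sqrt n}\sum_{i=1}^n\int_s^t(\one_{\{U_i\le\tau\}}-\tau)\,dq_{X_i}(\tau)+o_\pr(1).
\]
The summands are centered and bounded by a multiple of $|X_i|$. So the limit is centered normal with variance
\begin{equation}\label{var2}
 \int\!\!\int_s^t\!\!\int_s^t(\tau\wedge\sigma-\tau\sigma)\,dq_x(\tau)\,dq_x(\sigma)\,dQ(x).
\end{equation}
The kernel is strictly positive, and $dq_x$ is the sum of $x^\top\beta'(\tau)\,d\tau\ge0$ and a nonnegative singular measure. Equality of \eqref{var1} and \eqref{var2} forces the singular measure to vanish on $(s,t)$ for $Q$-a.e.\ $x$. These $x$ span $\R^d$, so $\beta$ is absolutely continuous on $(s,t)$. Let $s\downarrow0$ and $t\uparrow1$ within $T$.
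\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pairs}]
Resampling the $(X_i,Y_i)$ amounts to resampling the $(X_i,U_i)$. Let $\pr_n^*$ be the resulting empirical measure, let $\G_n^*:=\sqrt n(\pr_n^*-\pr_n)$, and take $\psi=|\beta'|$. By Lemma \ref{lem:emp}, both $\G_n$ and $\G_n+\G_n^*$ are $\psi$-tame in probability under the joint law. Apply Theorem \ref{thm:diff} and Lemma \ref{lem:transfer} to each of them and subtract. This gives
\[
 \|\sqrt n(\widehat\beta_n^*-\widehat\beta_n)+\Lambda W_{\G_n^*}\|_p\to0\quad\text{in joint probability}.
\]
For fixed $k$, the conditional law of $\Lambda W_{\G_n^*}\one_{\{\bar s\ge1/k\}}$ converges in probability to the law of $G\one_{\{\bar s\ge1/k\}}$, again by Lemma \ref{lem:emp}. The omitted part has norm at most $C\tail_k(\G_n^*)$. Markov's inequality turns smallness in joint probability into smallness of the conditional probabilities, and the claim follows on letting $k\to\infty$.
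\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:as}]
We check that almost surely $(\widetilde\beta_n,\widehat Q_n)$ satisfies the assumptions of Theorem \ref{thm:unif}. It is a model for large $n$, and S1 holds by the strong law.

The class $\cF$ is now uniformly bounded, and $\ex\|\G_n\|_\cF=O(1)$ by \cite[Theorem 2.14.1]{vdVW}. The bounded differences inequality and the Borel--Cantelli lemma give $\|\G_n\|_\cF=O(\sqrt{\log n})$ a.s. So by Lemma \ref{lem:loc}, almost surely for large $n$,
\[
 |\widehat\beta_n(s)-\beta(s)|\le L\,m([s-r_n,s+r_n]\cap(0,1))\quad\text{for all }s,
\]
with $r_n=O(\sqrt{(\log n)/n})=o(h)$.

Let $\tau\in I_j$ with $6\le j\le k_n-7$. The analogue of $D_j$ computed from $\beta$ is an average of $\beta'$ over $I_j\cup I_{j+1}$, with a density bounded by $1/h$. The vector $\beta'(\tau)$ lies in the cone, and projections are $1$-Lipschitz. Hence
\[
 |\widetilde\beta_n'(\tau)-\beta'(\tau)|\le|D_j-\beta'(\tau)|\le\frac1h\int_{\tau-3h}^{\tau+3h}\Big(|\beta'(s)-\beta'(\tau)|+C\frac{r_n}{h}|\beta'(s)|\Big)\,ds .
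\]
The right side tends to $0$ at Lebesgue points of $\beta'$. As $X$ is bounded and $\supp\widehat Q_n\subseteq\supp Q$, condition S3 follows from (A).

For these $\tau$ we have $\bar\tau\ge6h$, so $\bar s/\bar\tau\in[1/2,3/2]$ in the range of integration. By Jensen's inequality the averaging operators above are therefore uniformly bounded on $L^p(\bar\tau^{p/2}d\tau)$. Approximating $\beta'$ by continuous functions with compact support, we see that the right side tends to $0$ in that space. On the remaining set, which is contained in $\{\bar\tau\le6h\}$, we have $\widetilde\beta_n'=0$, and its contribution to \eqref{sob} vanishes by \eqref{Cp}. Thus \eqref{sob} holds.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Location-scale models and sample quantiles}

Let $Y=X^\top b+(X^\top\sigma)e$, where $e$ is independent of $X$ with distribution function $F$, and $\inf_{x\in\supp Q}x^\top\sigma>0$. Then $\beta=b+\sigma F^{-1}$, and (A) holds for every $F$. So \eqref{Cp} is a condition on $F$ alone. It holds for all $p$ if $F$ is uniform, exactly for $p<2$ if $F$ is normal, and exactly for $1/p>1/2+1/k$ if $F$ is Student's law with $k$ degrees of freedom.

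The choice $X\equiv1$ gives the following statement for an arbitrary distribution function $F$ with empirical version $\widehat F_n$. The case $p=1$ of the equivalence and of the first bootstrap assertion is due to \cite{BK}.

\begin{corollary}
The process $\sqrt n(\widehat F_n^{-1}-F^{-1})$ converges in distribution in $L^p(0,1)$ if and only if $F^{-1}$ satisfies \eqref{Cp}. In that case Efron's bootstrap is consistent in probability, and the bootstrap of Example \ref{ex:smooth} is consistent almost surely. The same then holds for the scaled Wasserstein distance $\sqrt n\,\|\widehat F_n^{-1}-F^{-1}\|_p$, whose limit is $\|(F^{-1})'B\|_p$.
\end{corollary}

\subsection{Conditional Average Value at Risk}

For a bounded measurable $\phi:(0,1)\to\R$ let $\theta_\phi(\beta):=\int_0^1\phi\beta\,d\tau$. If $\phi=\one_{(\alpha,1)}/(1-\alpha)$, then $x^\top\theta_\phi(\beta)$ is the Average Value at Risk of $Y$ at level $\alpha$ given $X=x$. Its plug-in estimator integrates the regression quantiles up to level $1$.

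\begin{corollary}
Let $\beta$ be locally absolutely continuous, and let $\ex|Y|^r<\infty$ for some $r>2$. Then $\sqrt n(\theta_\phi(\widehat\beta_n)-\theta_\phi(\beta))$ converges in distribution to the normal vector $\int_0^1\phi G\,d\tau$. The pairs bootstrap is consistent in probability. For bounded $X$, the bootstrap of Example \ref{ex:smooth} is consistent almost surely.
\end{corollary}

\begin{proof}
The function $q(\tau):=Q(x)^\top\beta(\tau)=\ex[Y\mid U=\tau]$ is nondecreasing and $r$-integrable, so $|q(\tau)|\le C\bar\tau^{-1/r}$. Integration by parts gives $\int\bar\tau^{1/2}q'\,d\tau<\infty$. By \eqref{incr}, $|\beta'|\le q'/c(Q)$, so $(C_1)$ holds. It remains to note that $\theta_\phi$ is linear and continuous on $L^1$.
\end{proof}

\subsection{Counterfactual quantile functions}

Let $Q^\circ$ be a given covariate distribution on $\supp Q$ with a finite $p$-th moment, and let $X^\circ\sim Q^\circ$ be independent of $U$. For $b\in L^p$ let $\Phi(b)$ be the quantile function of $X^{\circ\top}b(U)$. Then $\Phi(\widehat\beta_n)$ is the counterfactual quantile estimator of \cite{MM}, with exact integration and no trimming. If $Q^\circ$ is a point mass, it is the rearranged conditional quantile curve. Limit theory away from the extreme levels is in \cite{CFG,CFM}. Note that \eqref{Cp} implies $\beta\in L^p$, by Hardy's inequality. Put $Y^\circ:=X^{\circ\top}\beta(U)$.

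\begin{corollary}
Assume \eqref{Cp} and $\beta'\ne0$ a.e. For $g\in L^p$ define
\[
 \dot\Phi(g)(\tau):=\ex\big[X^{\circ\top}g(U)\mid Y^\circ=\Phi(\beta)(\tau)\big].
\]
Then $\sqrt n(\Phi(\widehat\beta_n)-\Phi(\beta))\rightsquigarrow\dot\Phi(G)$ in $L^p(0,1)$, and the pairs bootstrap is consistent in probability.
\end{corollary}

\begin{proof}
By (A), $x^\top\beta'>0$ a.e.\ for each $x\in\supp Q$, so $Y^\circ$ has a density $f$. For a $p$-integrable function $Z$ of $(X^\circ,U)$, let $F_\ep$ be the distribution function of $Y^\circ+\ep Z$. We claim that
\[
 \ep^{-1}(F_\ep^{-1}-F_0^{-1})\longrightarrow\ex[Z\mid Y^\circ=F_0^{-1}(\cdot)]\quad\text{in }L^p(0,1).
\]
Both sides are $1$-Lipschitz in $Z$ for the $L^p$-norms. So we may take $Z=\sum_jc_j\one_{A_j}$ for a finite partition $(A_j)$.

Let $f_j$ be the density of $\pr(A_j,Y^\circ\le\cdot)$. For a.e.\ $\tau$, all these functions are differentiable at $y=F_0^{-1}(\tau)$ with derivatives $f_j(y)$, and $f(y)>0$. Then for every $w$
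\[
 F_\ep(y+\ep w)=\tau+\ep\Big(wf(y)-\sum_jc_jf_j(y)\Big)+o(\ep).
\]
This gives the claim pointwise a.e. The difference quotients are bounded by $\max_j|c_j|$, so it holds in $L^p$.

Thus the Lipschitz map $\Phi$ is G\^ateaux differentiable at $\beta$, with the continuous linear derivative $\dot\Phi$. It is therefore Hadamard differentiable. Now combine Theorems \ref{thm:main} and \ref{thm:pairs} with the delta-method and its bootstrap version \cite[Theorems 3.9.4 and 3.9.11]{vdVW}.
\end{proof}

\appendix
\section{Random increments}

\subsection{A delta-method for tame sequences}

Random signed measures $\eta_n$ are \emph{tame in probability} if $\|\eta_n\|_\cF=O_\pr(1)$ and $\lim_k\limsup_n\pr(\osc_k(\eta_n)>\delta)=0$ for all $\delta>0$. They are \emph{$\psi$-tame in probability} if the same limit relation also holds for $\tail_k$.

\begin{lemma}\label{lem:transfer}
In Theorem \ref{thm:diff} and Lemma \ref{lem:point}, the $\eta_n$ may be random, and $\psi$-tame or tame in probability, respectively. The conclusions then hold in probability.
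\end{lemma}

\begin{proof}
Let $e_k:=\osc_k+\tail_k$ in the first case and $e_k:=\osc_k$ in the second. Both decrease in $k$. Given $\delta>0$, choose $A$ and $k_1<k_2<\cdots$ such that
\[
 \limsup_n\pr(\|\eta_n\|_\cF>A)\le\delta,\qquad\limsup_n\pr(e_{k_j}(\eta_n)>1/j)\le2^{-j}\delta .
\]
If $j_n\to\infty$ slowly enough, the events
\[
 \Omega_n:=\{\|\eta_n\|_\cF\le A,\ e_{k_j}(\eta_n)\le1/j\text{ for all }j\le j_n\}
\]
satisfy $\liminf_n\pr(\Omega_n)\ge1-3\delta$. Every choice of one outcome from each $\Omega_n$ produces a deterministic sequence that is $\psi$-tame or tame, respectively. So the remainder tends to $0$ uniformly on $\Omega_n$.
\end{proof}

\subsection{The empirical and the bootstrap process}

\begin{lemma}\label{lem:emp}
Let $(Q_n)$ satisfy S1, and let $\G_n$ be the empirical process of $n$ i.i.d.\ observations from $P_n:=Q_n\otimes\lambda$.

(i) $\G_n$ is tame in probability, and $W_{\G_n}$ converges in distribution to $B$ in the supremum norm.

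(ii) If $\int\bar s^{\,p/2}\psi^p<\infty$, then $\G_n$ is $\psi$-tame in probability.

(iii) If $Q_n=Q$, both tameness statements also hold for the bootstrap process $\G_n^*$ under the joint law. The conditional law of $W_{\G_n^*}$ converges in probability to the law of $B$.
\end{lemma}

\begin{proof}
The class $\cF$ is a finite union of products of VC-subgraph classes with finite-dimensional Borel parametrizations. It is therefore suitably measurable and has polynomial uniform covering numbers. Its envelope $1+|x|$ is uniformly square integrable under $(P_n)$, by S1. By \cite[Theorems 2.8.2 and 2.8.3]{vdVW}, such a class is Donsker and asymptotically equicontinuous, uniformly over the laws $P_n$. Moreover
\[
 \sup_n\sup_{f\in\cF_k}P_n(f^2)\le\sup_nQ_n\Big((1+|x|)^2\min\{1,2(1+|x|)/k\}\Big)\longrightarrow0\quad(k\to\infty).
\]
This proves tameness. The covariance of $W_{\G_n}$ is $(s\wedge t-st)Q_n(xx^\top)$, so (i) follows by the Lindeberg theorem. For $Q_n=Q$, the bootstrap theorem for Donsker classes \cite[Theorem 3.6.1]{vdVW} gives the corresponding parts of (iii).

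It remains to bound $\tail_k$. Let $V:=\sup_nQ_n(|x|^2)$, fix $A\ge1$, and put $\chi:=\one_{\{|x|^2\le An\bar u\}}$. The event $\Omega_A$ that $\chi=1$ at all $n$ observations has probability at least $1-2V/A$.

Let $N'_\eta(t)$ be the first supremum in the definition of $N_\eta(t)$. The functions $f$ occurring in it are bounded by $F_t:=|x|\one_{\{\bar u\le t\}}$. On $\Omega_A$ we have $\G_n(f)=\G_n(f\chi)-\sqrt n\,P_n(f(1-\chi))$, and
\[
 \sqrt n\,P_n(F_t(1-\chi))\le P_n\big(|x|^2(A\bar u)^{-1/2}\one_{\{\bar u\le t\}}\big)\le4V\sqrt t .
\]
The functions $f\chi$ are products of $F_t\chi$ with members of one fixed bounded class with polynomial covering numbers. So the maximal inequality \cite[Theorem 2.14.1]{vdVW} gives
\[
 \ex\sup_f|\G_n(f\chi)|^p\le C\,t^{p/2}\,\ex S^{p/2},\qquad S:=\frac1{nt}\sum_{i=1}^n(F_t^2\chi)(X_i,U_i).
\]
Here $S$ is a sum of independent variables with values in $[0,A]$, and $\ex S\le2V$. Hence $\ex e^{S/A}\le e^{4V/A}$, and the moments of $S$ are bounded uniformly in $n$ and $t$. We conclude that
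\begin{equation}\label{mom}
 \ex\big[\one_{\Omega_A}N'_{\G_n}(t)^p\big]\le C_A\,t^{p/2}\qquad\text{for all }n\text{ and }t>0 .
\end{equation}

For $\G_n^*$, apply the maximal inequality conditionally on a sample in $\Omega_A$. The bootstrap analogue $S^*$ of $S$ is a sum of conditionally independent variables in $[0,A]$ with conditional mean $S$. Thus $\ex^*(S^*)^{p/2}\le C_A(1+S^{p/2})$, and \eqref{mom} holds for $\G_n^*$ as well.

The second term in $N_\eta(t)$ is at most $\sqrt t\,\|\eta\|_\cF$. So on $\Omega_A$, and for either process, $\tail_k^p$ is bounded by a variable with expectation at most $C_A\int_{\{\bar s<1/k\}}\bar s^{\,p/2}\psi^p$, plus $O_\pr(1)$ times the same integral. Let first $k\to\infty$ and then $A\to\infty$.
\end{proof}

\end{document}
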